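\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}

\title{A short proof of the affine Rojtman theorem with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Binda's theorem that the Chow group of zero-cycles with modulus on a smooth affine variety of dimension at least two, over an algebraically closed field, has no torsion prime to the characteristic. The proof uses one general projection and the Jacobians of its smooth fibres.
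\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Varieties are integral, points are closed, and a \emph{curve} is always smooth and connected. ``Almost all'' means all but finitely many.

Let $X$ be a variety and $D\subsetneq X$ a closed subscheme, and put $U=X\setminus D$. The Kerz--Saito group $\CH_0(X|D)$ \cite{KS} is the quotient of the group $Z_0(U)$ of zero-cycles by the subgroup generated by the cycles $\nu_*\dv f$. Here $\nu\colon C\to X$ is a finite morphism from a curve with $\nu(C)\not\subset D$, and $f\in k(C)^\times$ satisfies $f\equiv1\bmod\nu^*D$.

\begin{theorem}
Let $X$ be an affine variety of dimension $d\ge2$ over $k$, and let $D\subsetneq X$ be a closed subscheme such that $X\setminus D$ is smooth. If the integer $n\geq 1$ is invertible in $k$, then $\CH_0(X|D)$ has no nonzero $n$-torsion.
\end{theorem}

For $X$ smooth and $D$ an effective, possibly nonreduced, Cartier divisor, this is the main theorem of Binda \cite{B}. The extra generality costs only a normalization.

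\subsection*{Previous results}
For $D=\emptyset$ the group is torsion-free by the theorems of Rojtman \cite{R} and Milne \cite{M}. Levine \cite{L} proved that the Levine--Weibel Chow group of a singular affine variety of dimension at least two has no torsion prime to the characteristic, and Krishna \cite{K} proved that it has no torsion at all. We know of two earlier proofs of Binda's theorem.

Binda's own proof adapts Levine's. It first shows that torsion classes on an arbitrary integral one-dimensional subscheme die in $\CH_0(X|D)$. This uses reduction to a surface, resolution of singularities, and representability of the Picard functor of a pencil with a reducible fibre. A second pencil argument shows that dividing a cycle by $n$ on a curve gives a result independent of the curve. Blow-ups then handle the singularities of the curves that carry relations.

Binda and Krishna \cite[Theorem 1.4]{BK} prove the strongest known statement for smooth $X$ and Cartier $D$: there is no $p$-torsion in characteristic $p$ either. They show that $\CH_0(X|D)$ is a direct summand of the Chow group of the singular scheme obtained by gluing two copies of $X$ along $D$, and then apply Krishna's theorem. We do not reprove the $p$-part when $D\ne\emptyset$.

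\subsection*{What is new}
Our contribution is the proof. Given one relation $nz=\sum\nu_{i*}\dv f_i$, we choose one projection $\pi\colon X\to\bA^{d-1}$ and divide points by $n$ only in its smooth fibres. Call this operation $h$. The main new observation is that rigidity, applied to the level sets of $f_i$, gives $h(\nu_{i*}\dv f_i)=0$ directly. Hence $[z]=h(nz)=0$.

The curves carrying the relation thus serve only as parameter spaces. They are never deformed, so the singularities and intersections of their images play no role, and independence of the curve need not be proved. There is no reduction to surfaces, no resolution or blow-up, no singular fibre, and no $K$-theory or \'etale cohomology. We assume no form of Rojtman's theorem.

The ideas of dividing by $n$ on curves and of pushing torsion classes to infinity are Levine's \cite{L}. Lemma~\ref{rigid} is the rigidity argument of \cite[Proposition 4.1]{LW} and \cite[Theorem 2.13]{BCKS}. Lemma~\ref{fib} is a variant of Artin's elementary fibrations \cite{A}. We prove both in the form needed.

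\subsection*{Standard facts}
A \emph{family of curves} means a smooth projective morphism with connected one-dimensional geometric fibres. Besides Hensel's lemma, we use the following.

\begin{enumerate}
\item[(a)] Let $T$ be a projective curve and $\fm$ an effective divisor on it. Let $J(T,\fm)$ be the group of degree-zero divisors disjoint from $\fm$, modulo the divisors of functions $g\equiv1\bmod\fm$ \cite[Chapter V]{S}. It is also the group of isomorphism classes of pairs $(M,\mu)$, where $M$ is a line bundle of degree zero and $\mu$ is a generator of $M|_\fm$. Such a pair corresponds to the divisor of any nonzero rational section of $M$ restricting to $\mu$. By weak approximation, every class has a representative avoiding a given finite set. The group is $n$-divisible, being an extension of the Jacobian by a quotient of $\Gamma(\cO_\fm)^\times$.

\item[(b)] For a family of curves with a section, the line bundles of fibre degree zero, modulo those pulled back from the base, are represented by an abelian scheme, the relative Jacobian. Multiplication by $n$ on it is finite and flat \cite[\S\S7.3, 8.1, 9.4]{BLR}.

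\item[(c)] On a family of curves over a curve $T$, a divisor containing no fibre becomes an integer combination of sections over some finite cover of $T$. Indeed, extend $k(T)$ until its generic fibre is a combination of rational points, and take closures.

\item[(d)] (Bertini \cite[\S6]{J}.) Let $Y\subset\bP^N$ be a locally closed normal variety of dimension $d$. A general linear subspace of codimension $d-1$ misses the singular locus of $Y$ and meets $Y$ transversally in a curve.
\end{enumerate}

\section{Three lemmas}

Let $X,D,n$ be as in the Theorem. Put $A=\CH_0(X|D)$, and write $[z]\in A$ for the class of a cycle $z$. We may assume that $X$ is normal. Indeed, normalizing $X$ and pulling back $D$ changes neither $U$ nor the relations, since each $\nu$ lifts uniquely to the normalization.

\subsection*{Rigidity}
Let $T$ be a projective curve. A \emph{pole} of a rational map from $T$ to an affine variety is a point to which the map does not extend. A \emph{moving point} on $T$ is a rational map $x\colon T\dashrightarrow X$ whose image is not contained in $D$. If $x$ is nonconstant, its restriction to the complement of its poles is a finite morphism to $X$. We put $[x(t)]=0$ when $t$ is a pole.

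A \emph{moving cycle} is a finite integer combination $\xi=\sum e_jx_j$ of moving points. Its value
\[
\xi(t)=\sum e_j[x_j(t)]\in A
\]
is defined except at the finitely many $t$ for which some $x_j(t)$ lies in $D$. Values are compatible with pulling back to a finite cover of $T$.

\begin{lemma}\label{rigid}
If $n\xi(t)$ takes the same value for almost all $t$, then $\xi(t)$ takes the same value at all $t$ where it is defined.
\end{lemma}

\begin{proof}
Put $\fm=\sum_jx_j^*D$, each pullback being formed away from the poles of $x_j$. Extend $t\mapsto\xi(t)$ linearly to divisors disjoint from $\fm$. If $g\equiv1\bmod\fm$, then
\[
\sum_t\ord_t(g)\,[x_j(t)]=0\qquad\text{for each }j.
\]
For nonconstant $x_j$ this is a defining relation of $A$. For constant $x_j$ it holds because $\dv g$ has degree zero. So $\xi$ induces a homomorphism $J(T,\fm)\to A$.

By (a), every class has a representative supported on the cofinite set where $n\xi(t)$ is constant. Hence the homomorphism is killed by $n$. Since $J(T,\fm)$ is $n$-divisible, the homomorphism is zero. Apply it to the divisors $t-t'$.
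\end{proof}

\subsection*{A projection}

\begin{lemma}\label{fib}
Let $Z\subsetneq X$ be closed and let $S\subset U$ be finite. There are a morphism $\pi\colon X\to\bA^{d-1}$, a nonempty open set $B\subset\bA^{d-1}$ containing $\pi(S)$, and a family of curves $\cF\to B$ such that:
\begin{enumerate}
\item[(i)] $\pi|_Z$ is finite;
\item[(ii)] $\pi^{-1}(B)$ is an open $B$-subscheme of $\cF$, and $\cF\to B$ has a section $\sigma$ disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. Normalize the projective closure of an affine embedding of $X$, and embed the result by a power of the pullback of $\cO(1)$. This gives a normal projective variety $\ol X\subset\bP^N$ and a linear form $w$ with $X=\ol X\cap\{w\ne0\}$. Choose general quadratic forms $Q_1,\dots,Q_{d-1}$ and set
\[
\pi=(Q_1/w^2,\dots,Q_{d-1}/w^2),\qquad
\cF_b=\ol X\cap\{Q_i=b_iw^2\text{ for all }i\}\quad(b\in\bA^{d-1}).
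\]
Then $\cF_b\cap X=\pi^{-1}(b)$. The rest of $\cF_b$ is the nonempty finite set
\[
\Sigma=\ol X\cap\{w=Q_1=\dots=Q_{d-1}=0\},
\]
which does not depend on $b$.

The closure $\ol Z$ of $Z$ satisfies $\dim(\ol Z\setminus Z)\le d-2$, so it misses $\Sigma$. Thus $(w^2:Q_1:\dots:Q_{d-1})$ is a morphism $\ol Z\to\bP^{d-1}$, and the preimage of $\bA^{d-1}$ is $Z$. So $\pi|_Z$ is proper and affine, which gives (i).

Let $B$ be the set of $b$ such that, at every point of $\cF_b$, the variety $\ol X$ is smooth and the $d-1$ equations have independent differentials on $\ol X$. It is open because $\ol X$ is proper. The equations define a subscheme $\cF\subset B\times\ol X$, smooth and projective of relative dimension one over $B$. Any point of $\Sigma$ gives a section as in (ii).

Finally, let $s\in S$ and $b=\pi(s)$. The forms $Q_i-b_iw^2$ are general among the quadratic forms vanishing at $s$, so their differentials at $s$ are independent. The quadrics through $s$ define an immersion of $\ol X\setminus\{s\}$ into a projective space. Applying (d) to this immersion shows that $b\in B$ and that $\cF_b$ is connected. Since $\cF\to B$ is smooth and proper and $B$ is connected, all its geometric fibres are connected.
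\end{proof}

\subsection*{Division in a family}
A \emph{base change} of a pointed curve $(T,t_0)$ is a nonconstant morphism of pointed curves $(T',t_0')\to(T,t_0)$. Shrinking $T$ around $t_0$ is an example. After a base change we keep the same notation for all the pulled-back data.

\begin{lemma}\label{divide}
Let $\cC\to T$ be a family of curves with a section over a pointed curve $(T,t_0)$, and let $E\subset\cC$ be a closed subscheme finite over $T$. Let $\alpha$ be a degree-zero combination of sections disjoint from $E$. Suppose that $\beta_0\in J(\cC_{t_0},E_{t_0})$ satisfies $n\beta_0=\alpha_{t_0}$. Then, after a base change, there is a degree-zero combination $\beta$ of sections disjoint from $E$ such that $\beta_{t_0}$ represents $\beta_0$ and
\[
n\beta_t=\alpha_t\quad\text{in }J(\cC_t,E_t)\quad\text{for all }t\in T.
\]
\end{lemma}

\begin{proof}
We keep $T$ affine, so that $E$ is affine. Let $L=\cO(\alpha)$, and let $\tau$ be the canonical generator of $L|_E$. Write $\beta_0=(M_0,\mu_0)$, and choose an isomorphism $u_0\colon M_0^{\otimes n}\to L_{t_0}$ taking $\mu_0^n$ to $\tau_{t_0}$.

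First we divide $L$. By (b), the preimage of the section $[L]$ of the relative Jacobian under multiplication by $n$ is finite and flat over $T$. Base change to the normalization of a component through $[M_0]$, and shrink. We obtain a line bundle $M$ extending $M_0$ and an isomorphism $u\colon M^{\otimes n}\to L$. After multiplying $u$ by a constant, it extends $u_0$.

Next we divide $\tau$. Extend $\mu_0$ to a section $\mu$ of $M|_E$. The function $u(\mu^n)/\tau$ on $E$ equals $1$ on $E_{t_0}$. Since $E$ is finite over $T$ and $n$ is invertible, Hensel's lemma shows that after an \'etale base change this function is $v^n$, for a unit $v$ equal to $1$ on $E_{t_0}$. Replace $\mu$ by $\mu/v$. Now $(M,\mu)$ extends $(M_0,\mu_0)$, and $(M,\mu)^{\otimes n}\simeq(L,\tau)$.

It remains to represent $(M,\mu)$ by sections. Choose a point $c\in\cC_{t_0}\setminus E$ and an affine open $V\subset\cC$ containing $c$ and $E_{t_0}$. Shrink $T$ so that $E\subset V$. Choose $m\in\Gamma(V,M)$ with $m|_E=\mu$ and $m(c)\ne0$. The divisor $\beta$ of $m$ on $\cC$ misses $E$ and does not contain $\cC_{t_0}$. After shrinking $T$ it contains no fibre, and $\beta_t$ represents $(M_t,\mu_t)$ for every $t$. Now apply (c).
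\end{proof}

\section{Proof of the Theorem}

Let $z\in Z_0(U)$ satisfy $n[z]=0$. Write
\begin{equation}\label{rel}
nz=\sum_i\nu_{i*}\dv f_i,
\end{equation}
with $\nu_i\colon C_i\to X$ and $f_i$ as in the definition of $A$. We omit the terms with $\dv f_i=0$. Apply Lemma~\ref{fib} to
\[
Z=D\cup\bigcup_i\nu_i(C_i),\qquad S=|z|\cup\bigcup_i\nu_i(|\dv f_i|),
\]
where bars denote supports. Note that $Z\ne X$ because $d\ge2$. Put $U^\circ=U\cap\pi^{-1}(B)$, an open set containing $S$.

The scheme $E=D\cap\pi^{-1}(B)$ is finite over $B$, hence closed in $\cF$. For $b\in B$ put $J_b=J(\cF_b,E_b)$. Since $\pi^{-1}(b)$ is a closed curve in $X$, discarding the points of $\cF_b$ outside $X$ defines a homomorphism
\[
\iota\colon J_b\to A.
\]

We shall apply Lemma~\ref{divide} to the pullback of $(\cF,E)$ along morphisms $\gamma\colon T\to B$ from curves. Its output $\beta$ gives a moving cycle $\xi$ on the smooth completion $\ol T$ of the new base: discard the sections that lie entirely outside $X$, and regard the others as moving points. Each of these moving points $y$ satisfies $\pi y=\gamma$, so it has a pole wherever $\gamma\colon\ol T\dashrightarrow\bA^{d-1}$ does. Therefore
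\begin{equation}\label{val}
\xi(t)=\iota(\beta_t)\ \text{ for }t\in T,\qquad
\xi(t)=0\ \text{ at every pole }t\text{ of }\gamma.
\end{equation}

\subsection*{Step 1: division by $n$ in the fibres is well defined}
We claim that $\iota(\beta_0)=0$ whenever $\beta_0\in J_b$ and $n\beta_0=0$. Since $d\geq2$, there is a line through $b$ in $\bA^{d-1}$. Apply Lemma~\ref{divide} over its intersection with $B$, with $t_0=b$ and $\alpha=0$. The resulting moving cycle satisfies $n\xi(t)=0$ for almost all $t$. The map $\gamma$ is nonconstant, so it has a pole $t_\infty$. Lemma~\ref{rigid} and \eqref{val} give
\[
\iota(\beta_0)=\xi(t_0)=\xi(t_\infty)=0.
\]

Now let $x\in U^\circ$ and $b=\pi(x)$. By (a) there is $\delta\in J_b$ with $n\delta=x-\sigma(b)$. By the claim, $h(x):=\iota(\delta)$ does not depend on the choice of $\delta$. Extending linearly gives a homomorphism
\[
h\colon Z_0(U^\circ)\to A\qquad\text{with}\qquad n\,h(y)=[y]\ \text{ for all }y\in Z_0(U^\circ).
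\]

\subsection*{Step 2: $h$ of a moving point is a moving cycle}
Let $x$ be a moving point on a projective curve $T$, whose image lies in $Z$ and meets $U^\circ$. Put $h(x(t))=0$ at the poles of $x$. Let $t_0$ be either a point of $x^{-1}(U^\circ)$ or a pole of $x$. We claim:
\begin{quote}
\emph{After replacing $(T,t_0)$ by a pointed finite cover, there is a moving cycle $\xi$ with $\xi(t)=h(x(t))$ for $t=t_0$ and for almost all $t$.}
\end{quote}

Apply Lemma~\ref{divide} over the curve $x^{-1}(U^\circ)$, with $\gamma=\pi x$ and $\alpha=x-\sigma\gamma$. Take the base point to be $t_0$ if $t_0$ lies on this curve, and any point otherwise. A class $\beta_0$ as in the lemma exists by (a). By \eqref{val} and the definition of $h$, we obtain a moving cycle $\xi$ on a finite cover of $T$ such that $\xi(t)=h(x(t))$ at almost all points, including one above the base point. This proves the claim when $x(t_0)\in U^\circ$.

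If $t_0$ is a pole of $x$, then it is a pole of $\gamma$, because $\pi|_Z$ is finite. By \eqref{val}, $\xi$ is defined and zero at every point above $t_0$. This proves the claim in the second case.

\subsection*{Step 3: $h$ kills each term of \eqref{rel}}
Write $(C,\nu,f)$ for one of the triples $(C_i,\nu_i,f_i)$. Extend $f$ to a finite morphism $\ol C\to\bP^1$ on the smooth completion of $C$. For $a\in\bP^1\setminus\{1\}$ consider the level set
\[
z_a=\nu_*\bigl(f^*(a)|_C\bigr)\in Z_0(U).
\]
For $a\ne1,\infty$ we have $(f-a)/(1-a)\equiv1\bmod\nu^*D$. Hence
\begin{equation}\label{level}
[z_a]=[z_\infty]\qquad\text{for all }a\ne1.
\end{equation}
By the choice of $S$, the cycles $z_0$ and $z_\infty$ are supported in $U^\circ$. Since $\dv f\neq0$, it follows that $\nu(C)$ meets $U^\circ$. So $z_a$ is supported in $U^\circ$ for almost all $a$.

Apply (c) to the graph of $f$ in the family $\bP^1\times\ol C\to\bP^1$. This gives a finite cover $q\colon T\to\bP^1$ and nonconstant morphisms $c_1,\dots,c_r\colon T\to\ol C$, not necessarily distinct, with $f^*(q(t))=\sum_jc_j(t)$ for all $t$. The moving points $x_j=\nu c_j$ have image $\nu(C)$. Since $\nu$ is finite, $t$ is a pole of $x_j$ exactly when $c_j(t)\notin C$. Thus, for $q(t)\neq1$,
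\[
z_{q(t)}=\sum_jx_j(t),\qquad\text{with the poles omitted.}
\]

Fix $a_0\in\{0,\infty\}$ and a point $t_0\in q^{-1}(a_0)$. Each $x_j$ either has a pole at $t_0$ or takes a value in $S$ there. So we can apply Step 2 to $x_1,\dots,x_r$ in turn, its conclusion being preserved by further pointed finite covers. Adding the results gives a moving cycle $\xi$ with
\[
\xi(t)=h(z_{q(t)})\qquad\text{for }t=t_0\text{ and for almost all }t.
\]
By \eqref{level}, $n\xi(t)=[z_{q(t)}]=[z_\infty]$ for almost all $t$. Lemma~\ref{rigid} shows that $\xi$ is constant, so $h(z_{a_0})=h(z_a)$ for almost all $a$. This holds for both $a_0=0$ and $a_0=\infty$. Therefore
\[
h(\nu_*\dv f)=h(z_0)-h(z_\infty)=0.
\]

\subsection*{Conclusion}
The cycle $z$ is supported in $U^\circ$. Applying $h$ to \eqref{rel} gives
\[
[z]=n\,h(z)=h(nz)=\sum_ih(\nu_{i*}\dv f_i)=0.
\]
This proves the Theorem. \qed

\begin{remark}
The invertibility of $n$ was used only to extract $n$-th roots of units, on $\fm$ in (a) and on $E$ in Lemma~\ref{divide}. All covers were allowed to be inseparable. If $D=\emptyset$, every $\fm$ and $E$ that occurs in the proof is empty, so the proof works for every $n\ge1$. It therefore also recovers the classical theorem that $\CH_0(X)$ is torsion-free for $X$ smooth and affine of dimension at least two, including the $p$-part in characteristic $p$.
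\end{remark}

\end{document}
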